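\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{que}{Question}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{On projective geometries with codegree Tur\'an density\\ below the Keevash--Zhao bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PG_m(q)$ be the $(q+1)$-uniform hypergraph formed by the points and lines of the $m$-dimensional projective space over $\F_q$. Keevash and Zhao (JCTB, 2007) proved that its codegree Tur\'an density satisfies $\pi_{\co}(\PG_m(q))\le 1-1/m$, established equality in several cases, and left the others open. We show that equality can fail, and we decide when it holds for all even $q$ and for all $m\le4$. In particular, $\pi_{\co}(\PG_2(q))=1/2$ if and only if $q$ is not a power of $4$. The proof places incidence structures over a finite field inside blow-ups of small hypergraphs, and then finds these hypergraphs in a limit of extremal examples.
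\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph (or $k$-graph) $F$, let $\ex(n,F)$ be the largest size of an $F$-free $k$-graph on $n$ vertices. The limit of $\ex(n,F)/\binom nk$ is the Tur\'an density of $F$. Few nonzero Tur\'an densities are known when $k\ge3$. One of them is that of the Fano plane, which de Caen and F\"uredi \cite{CF} showed to be $3/4$.

The codegree version of this problem was studied systematically by Mubayi and Zhao \cite{MZ}. Write $\delta_{\co}(H)$ for the largest $d$ such that any $k-1$ vertices of a $k$-graph $H$ lie in at least $d$ common edges, and let $\ex_{\co}(n,F)$ be the maximum of $\delta_{\co}(H)$ over $F$-free $k$-graphs on $n$ vertices. They proved the existence of the codegree Tur\'an density
\[
\pi_{\co}(F):=\lim_{n\to\infty}\frac{\ex_{\co}(n,F)}{n}.
\]

Much has recently been learned about the values of $\pi_{\co}$ \cite{GPRS} and about when it vanishes \cite{KPSS,YFC}, but it remains hard to compute for specific hypergraphs. Projective geometries were among the first examples considered. For a prime power $q$, let $\PG_m(q)$ be the $(q+1)$-graph whose vertices and edges are the points and lines of the $m$-dimensional projective space over $\F_q$. It is linear, that is, no two edges share two vertices. Mubayi \cite{M} proved that $\pi_{\co}(\PG_2(2))=1/2$. Keevash and Zhao \cite{KZ} proved that
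\begin{equation}\label{eq:KZ}
\pi_{\co}(\PG_m(q))\le 1-\frac1m
\end{equation}
for all $m$ and $q$, with equality when $m=2$ and $q$ is odd, and when $m=3$ and $q\in\{2,3\}$. They left the other cases as an open problem. Zhang and Ge \cite{ZG} extended the equality to $m\in\{2,3\}$ and every $q$ that is odd or congruent to $2$ modulo $3$. To our knowledge, \eqref{eq:KZ} has not been improved for any pair $(m,q)$. The problem of Keevash and Zhao thus contains the following question, whose first open cases are $\PG_2(4)$ and $\PG_4(2)$.

\begin{que}[after Keevash and Zhao, \cite{KZ}]\label{que}
Is $\pi_{\co}(\PG_m(q))=1-1/m$ for all $m$ and $q$? In particular, for which $q$ is $\pi_{\co}(\PG_2(q))=1/2$?
\end{que}

Fang and Chen \cite{FC} constructed linear $k$-graphs of arbitrarily small positive codegree Tur\'an density. For the upper bound, they use the parallel classes of an affine plane to place a linear hypergraph inside a blow-up of a smaller, non-linear one. For the lower bound, they label the vertices by elements of a group and add up the edge equations. Our lower bounds for $\PG_m(q)$ use a labelling of this kind, and our upper bounds resemble theirs in using blow-ups. A pencil of lines or planes places the geometry inside several different blow-ups, and we show that a hypergraph attaining \eqref{eq:KZ} sometimes cannot avoid all of them.

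We prove the following.

\begin{theo}\label{main}
Let $m\ge2$ and let $q$ be a prime power.

(i) If $q$ is a power of $4$, then $\pi_{\co}(\PG_m(q))<1-1/m$.

(ii) If $q$ is even and $m\ge4$, then $\pi_{\co}(\PG_m(q))<1-1/m$.

(iii) If $q$ is an odd power of $2$ and $m\le3$, or if $q$ is odd and $m\le4$, then $\pi_{\co}(\PG_m(q))=1-1/m$.
\end{theo}

So the first part of Question \ref{que} has a negative answer, and the answer to the second part is that $q$ must not be a power of $4$. The new content is in (i) and (ii). For $m\le3$, part (iii) is due to \cite{M,KZ,ZG}. The case $m=4$ follows from a moment computation like that of \cite{ZG}; we include it to complete the classification and claim no priority for it. We do not determine the exact densities in (i) and (ii), and we do not decide whether \eqref{eq:KZ} is tight for odd $q$ and $m\ge5$.

\section{Preliminaries}

This section collects a construction, two geometric facts, and the limit objects used in the proof.

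\begin{defi}
Let $C$ be a nonempty subset of a finite abelian group. Split $n$ vertices into $|C|$ parts of almost equal size, labelled by the elements of $C$. The edges of $H^{(k)}_C(n)$ are the $k$-sets whose labels have nonzero sum.
\end{defi}

The $t$-blow-up of a $k$-graph replaces each vertex by a class of $t$ vertices and each edge by all transversals of the corresponding classes.

\begin{lem}\label{cone}
Let $m\ge2$. Add a new vertex $P$ to the $q$-blow-up of $\PG_{m-1}(q)$, and add the edge $X\cup\{P\}$ for every class $X$. The resulting hypergraph contains $\PG_m(q)$.
\end{lem}
\begin{proof}
The lines and planes through a point $P$ of $\PG_m(q)$ form a copy of $\PG_{m-1}(q)$. A line $L$ avoiding $P$ has one point on each line through $P$ in the plane spanned by $P$ and $L$.
\end{proof}

\begin{lem}[Bruck, \cite{B}; see also \cite{H}]\label{baer}
If $q=s^2$, then the points of $\PG_2(q)$ can be partitioned into $s^2-s+1$ subplanes isomorphic to $\PG_2(s)$, called Baer subplanes. Each line meets a given Baer subplane in $1$ or $s+1$ points, and each point outside that subplane lies on exactly one line of the second kind.
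\end{lem}

From now on, subsets of $[0,1]^d$ are measurable, and \emph{all assertions about them and their elements are made up to null sets}. A typical point is one outside the finitely many relevant null sets. We use Fubini's theorem freely and write tuples by juxtaposition. The letter $\mu$ denotes a fixed positive multiple of Lebesgue measure.

\begin{defi}
A measurable $k$-graph on $V\subseteq[0,1]$ is a set $E\subseteq V^k$ invariant under permutations of the coordinates. The neighbourhood of $S\in V^{k-1}$ is $N(S)=\{v:Sv\in E\}$. A type $U_1\cdots U_k$ is empty if $U_1\times\cdots\times U_k$ is disjoint from $E$, and full if it is contained in $E$. A set $U$ is independent if the type $U^k$ is empty.

A configuration is a measurable condition on finitely many variables. It occurs if it holds on a set of positive measure. We say that $E$ contains a $k$-graph $F$ if the maps $V(F)\to V$ sending every edge into $E$ form a set of positive measure. Otherwise $E$ is $F$-free.
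\end{defi}

The next lemma follows the martingale argument of Lov\'asz and Szegedy \cite{LS}. That weak regularity suffices for linear hypergraphs is shown in \cite{KNRS}.

\begin{lem}\label{limit}
For every linear $k$-graph $F$, there is an $F$-free measurable $k$-graph on $[0,1]$ whose neighbourhoods have Lebesgue measure at least $\pi_{\co}(F)$.
\end{lem}
\begin{proof}
For symmetric $W:[0,1]^k\to[0,1]$, let $t(F,W)=\int\prod_{e\in E(F)}W(x_e)$. Let $\|W\|_\square=\sup|\int_{U_1\times\cdots\times U_k}W|$. Then
\[
|t(F,W)-t(F,W')|\le |E(F)|\,\|W-W'\|_\square .
\]
To see this, replace $W$ by $W'$ one edge at a time. By linearity, each other factor depends on at most one variable of the edge being replaced.

Let $W_n$ be the step function of an $n$-vertex $F$-free $k$-graph with minimum codegree $\ex_{\co}(n,F)$, so that $t(F,W_n)\to0$. The weak regularity lemma \cite{FK} gives nested partitions $\mathcal P_{n,1},\mathcal P_{n,2},\dots$ of $[0,1]$, with $|\mathcal P_{n,j}|$ bounded in terms of $j$ and $k$, such that the average $W_{n,j}$ of $W_n$ over the boxes of $\mathcal P_{n,j}$ satisfies $\|W_n-W_{n,j}\|_\square\le1/j$.

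Pass to a subsequence along which, for every $j$, the refinement pattern is eventually constant and the sizes of the parts and the values of $W_{n,j}$ converge. The limits define step functions $W^{(j)}$ on nested interval partitions. They satisfy $t(F,W^{(j)})\le|E(F)|/j$ and $\int W^{(j)}(S,v)\,dv\ge\pi_{\co}(F)$. They also form a bounded martingale, so they converge in $L^1$ to some $W$. The set $\{W>0\}$ has the required properties.
\end{proof}

We also need to find edges among vertices that are very close to each other.

\begin{defi}
Let $U\subseteq[0,1]$ have positive measure and let $\Gamma\subseteq U^t\times[0,1]^d$. For $x\in U$, let $U_n(x)$ be the intersection of $U$ with the dyadic interval of length $2^{-n}$ containing $x$. Let $d_n(x,\omega)$ be the proportion of $X\in U_n(x)^t$ with $(X,\omega)\in\Gamma$. A diagonal density of $\Gamma$ is a weak-$*$ limit $\kappa:U\times[0,1]^d\to[0,1]$ of a subsequence of $(d_n)$.
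\end{defi}

Such a limit exists because $0\le d_n\le1$.

\begin{lem}\label{tools}
Let $\kappa$ be a diagonal density of $\Gamma\subseteq U^t\times[0,1]^d$.

(i) If a configuration $C(x,\eta)$ occurs, then for every $b\ge1$ so does the configuration ``$C(x_i,\eta)$ for $1\le i\le b$''. We call $x_1,\dots,x_b$ clones of $x$.

(ii) If $C(x,\omega,\eta)$ occurs and implies $x\in U$ and $\kappa(x,\omega)>0$, then the configuration ``$C(x_i,\omega,\eta)$ for $1\le i\le t$, and $(x_1\cdots x_t,\omega)\in\Gamma$'' occurs.

(iii) If $U'\subseteq U$ and $\Gamma$ is disjoint from $(U')^t\times\Omega$, then $\kappa=0$ on $U'\times\Omega$.

(iv) Write $\omega=(\omega',v)$ with $v\in[0,1]$. If $\mu\{v:(X,\omega',v)\in\Gamma\}\ge c$ on $U^t\times\Omega'$, then $\int\kappa(x,\omega',v)\,d\mu(v)\ge c$ on $U\times\Omega'$.
\end{lem}
\begin{proof}
Part (i) is Fubini's theorem. The inequality in (iv) holds for each $d_n$ and passes to the limit. Part (iii) follows from (ii).

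For (ii), let $c_n(x,\omega,\eta)$ be the proportion of $x'\in U_n(x)$ satisfying $C(x',\omega,\eta)$. By Lebesgue's density theorem, $c_n\to1$ on $C$. Choose $x\in U$, $\omega$ and $\eta$ uniformly, and then choose $x_1,\dots,x_t$ independently and uniformly in $U_n(x)$. The required configuration holds with probability at least
\[
\mathbb E\bigl[\mathbf 1_C\,(d_n-t(1-c_n))\bigr],
\]
which tends to $\mathbb E[\mathbf 1_C\,\kappa]>0$ along the subsequence. For each $n$ the law of $(x_1,\dots,x_t,\omega,\eta)$ is absolutely continuous, so the configuration occurs.
\end{proof}

Repeated cloning shows that if a hypergraph occurs, then so do its blow-ups. This takes the place of the blow-up lemma of \cite{MZ} used in \cite{FC}. Note also that, when we embed a geometry, a line whose type is full is automatically mapped to an edge.

\section{Proof of the main theorem}

Throughout this section $k=q+1$. Call a measurable $k$-graph on $V$ \emph{dense} if $\mu(V\setminus N(S))\le1$ for all $S\in V^q$. This property passes to subsets of $V$. It implies that if $N(S)$ avoids a set $U\subseteq V$ with $\mu(U)=1$, then $N(S)=V\setminus U$.

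The first lemma is a limit form of \eqref{eq:KZ}, together with its equality case.

\begin{lem}\label{structure}
Let $m\ge1$ and let $E$ be a dense $\PG_m(q)$-free measurable $k$-graph on $V$. Then $\mu(V)\le m$. If $\mu(V)=m$, then $V$ has a partition into independent sets $V_1,\dots,V_m$ of measure $1$. In that case the types $V_i^qV_j$ with $i\ne j$ are full, and the union of any $b$ parts is $\PG_b(q)$-free.
\end{lem}
\begin{proof}
We use induction on $m$. If $m=1$, then $E$ is null and the assertions are clear. Let $m\ge2$ and $\mu(V)>0$. Let $\kappa$ be a diagonal density of $E\subseteq V^q\times V$, and put $B_w=\{x:\kappa(x,w)>0\}$.

The set $B_w$ is $\PG_{m-1}(q)$-free for typical $w$. Otherwise, applying Lemma \ref{tools}(ii) to each vertex of $\PG_{m-1}(q)$ in turn would produce the hypergraph of Lemma \ref{cone}. Hence $\mu(B_w)\le m-1$, and Lemma \ref{tools}(iv) gives
\[
\mu(V)(\mu(V)-1)\le\iint_{V^2}\kappa\,d\mu\,d\mu\le\mu(V)(m-1).
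\]
Thus $\mu(V)\le m$.

Suppose that $\mu(V)=m$. Then $\mu(B_w)=m-1$ for typical $w\in V$, so $B_w$ splits into $m-1$ independent sets of measure $1$. Fix one such splitting $V_1,\dots,V_{m-1}$ and let $V_m$ be the rest of $V$. For $i<m$, the type $V_i^q(V\setminus V_i)$ is full, so an independent set meeting $V_i$ lies in $V_i$. For typical $w\in V_1$, Lemma \ref{tools}(iii) shows that $B_w$ avoids $V_1$, so $B_w=V\setminus V_1$. One of the independent sets in the splitting of this $B_w$ meets $V_m$. It avoids $V_1,\dots,V_{m-1}$ and therefore equals $V_m$.

All the parts are now independent, so $V_i^qV_j$ is full for $i\ne j$. If $b<m$ parts contained $\PG_b(q)$, then by cloning and Lemma \ref{cone} they would contain $\PG_{b+1}(q)$ together with any further part. Repeating this step would give $\PG_m(q)$.
\end{proof}

We next study two parts at a time. Call $(A,B)$ an \emph{extremal pair} if $A$ and $B$ are disjoint independent sets of measure $1$ and $E$ is dense and $\PG_2(q)$-free on $A\cup B$. Then $AB^q$ and $A^qB$ are full. With $N_A(S)=N(S)\cap A$ and $N_B(S)=N(S)\cap B$, we have
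\begin{equation}\label{eq:deg}
\mu(N_A(S))+\mu(N_B(S))\ge1\qquad\text{for }S\in(A\cup B)^q.
\end{equation}
In the embeddings below, the points sent to $A$ form a blocking set. Blocking sets were brought to Tur\'an problems for projective geometries in \cite{K,KZ}. The one used in (c) is the classical projective triad \cite{H}.

\begin{lem}\label{configs}
Let $q\ge4$ be even and let $(A,B)$ be an extremal pair. None of the following configurations occurs, where $w,x_i\in A$, $y_i\in B$ and $Y\in B^{q-2}$.

(a) The tuples $x_1x_2x_3Y$, $y_1x_2x_3Y$, $x_1y_2x_3Y$ and $x_1x_2y_3Y$ are edges.

(b) With $Y'\in B^{q-1}$, the tuples $x_1x_2x_3Y$ and $wx_3Y'$ are edges, and so is $x_1x_2yY$ for every entry $y$ of $Y'$.

(c) With $X_i\in A^{q/2}$ and $Y_i\in B^{q/2}$, the tuples $wX_iY_i$ are edges for $i=1,2,3$, and so is $x_1x_2x_3Y$ whenever each $x_i$ is an entry of $X_i$.
\end{lem}
\begin{proof}
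In each case we embed $\PG_2(q)$. Let $\ell_1,\dots,\ell_{q+1}$ be the lines through a point $P$, and call the other lines transversals. For $i\le3$, identify $\ell_i\setminus\{P\}$ with $\F_q$ so that points $z_1,z_2,z_3$ on these three lines are collinear exactly when $z_1+z_2+z_3=0$. This is done by viewing them as vertical lines of an affine plane and rescaling their coordinates.

Given sets $Z_i\subseteq\F_q$, send $Z_i\subseteq\ell_i$ to $B$ and the rest of $\ell_i$, including $P$, to $A$ for $i\le3$. Send the points of $\ell_{3+j}\setminus\{P\}$ to clones of the $j$-th entry of $Y$. The lines $\ell_4,\dots,\ell_{q+1}$ then have the full type $AB^q$. So does every transversal meeting exactly two of the sets $Z_i$.

For (a), take $Z_1=Z_2=\{0\}$ and $Z_3=\{1\}$. Send $Z_i$ to $y_i$ and $\F_q\setminus Z_i$ to clones of $x_i$. The lines $\ell_1,\ell_2,\ell_3$ have type $A^qB$. No transversal meets all three sets $Z_i$, and those meeting at most one are copies of the four given edges.

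For (b), take $Z_1=Z_2=\{0\}$ and $Z_3=\F_q\setminus\{0\}$. Send the nonzero points of $\ell_1$ and $\ell_2$ to clones of $x_1$ and $x_2$. Send $P$ to $w$, the point $0$ of $\ell_3$ to $x_3$, and $Z_3$ to $Y'$. Then $\ell_1$ and $\ell_2$ have type $A^qB$, and $\ell_3$ becomes $wx_3Y'$. A transversal with $z_1z_2=0$ meets exactly two sets $Z_i$. Every other transversal is a copy of $x_1x_2x_3Y$ or of some $x_1x_2yY$.

For (c), let $K$ be an additive subgroup of $\F_q$ of index $2$ and take $Z_i=\F_q\setminus K$. Send $P$ to $w$, and on $\ell_i$ send $K$ to $X_i$ and $Z_i$ to $Y_i$. Then $\ell_i$ becomes $wX_iY_i$. Each transversal meets either two sets $Z_i$ or none, and in the latter case it is a copy of some $x_1x_2x_3Y$.
\end{proof}

\begin{lem}\label{three}
Let $q$ be even and let $(A,B)$ be an extremal pair. Then the types $A^3B^{q-2}$ and $A^{q-2}B^3$ are empty.
\end{lem}
\begin{proof}
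For $q=2$ this is the independence of $A$ and $B$. Let $q\ge4$.

\smallskip
\noindent\emph{Step 1: choosing a side.}
For $X\in A^{q/2}$, let $\Gamma(X)$ be the set of $w\in A$ such that $wXY\in E$ for a set of $Y\in B^{q/2}$ of positive measure. Define $\Gamma'(Y)\subseteq B$ for $Y\in B^{q/2}$ symmetrically. For typical $(X,Y)$ we have $N_A(XY)\subseteq\Gamma(X)$ and $N_B(XY)\subseteq\Gamma'(Y)$. By \eqref{eq:deg}, the essential infima of $\mu(\Gamma(X))$ and $\mu(\Gamma'(Y))$ add up to at least $1$. By symmetry, assume that $\mu(\Gamma(X))\ge1/2$ for all $X$.

Let $\rho$ be a diagonal density of $\{(X,w):w\in\Gamma(X)\}$, and put
\[
R(x)=\{w\in A:\rho(x,w)>0\},\qquad A_w=\{x\in A:\rho(x,w)>0\}.
\]
Then $\mu(R(x))\ge1/2$ by Lemma \ref{tools}(iv). Moreover, $A_w^3B^{q-2}$ is empty for typical $w$. Otherwise, three applications of Lemma \ref{tools}(ii) would produce configuration (c).

In Steps 2--4 we assume that $A^3B^{q-2}$ is not empty and derive a contradiction.

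\smallskip
\noindent\emph{Step 2: splitting $A$.}
For $Y\in B^{q-2}$, let $G_Y$ be the graph of pairs $xx'\in A^2$ for which $N_B(xx'Y)$ is null. Such pairs satisfy $N_A(xx'Y)=A$ by \eqref{eq:deg}. Since (a) does not occur,
\begin{equation}\label{eq:graph}
x_1x_2x_3Y\in E\iff\text{at least one of }x_1x_2,\ x_1x_3,\ x_2x_3\text{ lies in }G_Y.
\end{equation}
In particular, $\mathcal G=\{(x,x',Y):xx'\in G_Y\}$ has positive measure.

By Step 1 and \eqref{eq:graph}, the set $\mathcal G$ is disjoint from $A_w^2\times B^{q-2}$ for typical $w$. Hence $R(x)$ and $R(x')$ are disjoint for $(x,x',Y)\in\mathcal G$. Both have measure at least $1/2$, so they partition $A$. Fix a typical $w$ and put $A_1=A_w$ and $A_2=A\setminus A_w$. Then each $G_Y$ is bipartite with classes $A_1$ and $A_2$. The numbers $a_i=\mu(A_i)$ are positive and add up to $1$. Writing $G_Y(x)$ for the neighbourhood of $x$ in $G_Y$, we obtain from \eqref{eq:graph} and \eqref{eq:deg} that, for $x,x'\in A_i$,
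\begin{equation}\label{eq:same}
N_A(xx'Y)=G_Y(x)\cup G_Y(x')\subseteq A_{3-i},\qquad \mu(N_B(xx'Y))\ge a_i.
\end{equation}

\smallskip
\noindent\emph{Step 3: each $G_Y$ is complete bipartite.}
Let $L(xx')=\{Y'\in B^{q-1}:xx'Y'\in E\}$. This is a measurable $(q-1)$-graph on $B$ whose neighbourhoods are the sets $N_B(xx'Y)$. Since (b) does not occur, for $x,x',z,z'\in A$ we have
\begin{equation}\label{eq:ind}
xx'zY\in E\ \Longrightarrow\ N_B(xx'Y)\text{ is independent in }L(zz').
\end{equation}
If $z,z'\in A_2$, then the neighbourhoods in $L(zz')$ have measure at least $a_2$, so its independent sets have measure at most $a_1$. Therefore, if $x,x'\in A_1$ and $N_A(xx'Y)$ is not null, then $\mu(N_B(xx'Y))\le a_1$. By \eqref{eq:deg} and \eqref{eq:same}, this forces
\begin{equation}\label{eq:tight}
\mu(N_B(xx'Y))=a_1,\qquad G_Y(x)\cup G_Y(x')=A_2.
\end{equation}
The same holds with the indices $1$ and $2$ exchanged.

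Fix a typical $Y$ for which $G_Y$ is not null, and let $T=\{x\in A_1:\mu(G_Y(x))>0\}$. Then $\mu(T)>0$, and \eqref{eq:tight} gives
\[
\int_{A_2}\mu(T\setminus G_Y(z))^2\,d\mu(z)=0 .
\]
Thus $T\times A_2\subseteq G_Y$. Every vertex of $A_2$ now has positive degree, so the same argument with the classes exchanged gives $A_1\times A_2\subseteq G_Y$.

Let $\mathcal Y$ be the set of $Y$ for which $G_Y$ is not null. Let $x\in A_1$ and $z\in A_2$. If $Y\in\mathcal Y$, then $N_B(xzY)$ is null. If $Y\notin\mathcal Y$, then $N_A(xzY)$ is null by \eqref{eq:graph}, and so $N_B(xzY)=B$. Hence the indicator function of $L(xz)$ equals $1-\mathbf 1_{\mathcal Y}(Y)$ at $(Y,y)$. It is symmetric and does not depend on its last coordinate, so it is constant. As $\mathcal Y$ is not null, $\mathcal Y=B^{q-2}$.

\smallskip
\noindent\emph{Step 4: a parity contradiction.}
Fix typical $x,x'\in A_1$ and $z,z'\in A_2$. Let $L_1=L(xx')$ and $L_2=L(zz')$. These are $h$-graphs on $B$, where $h=q-1\ge3$ is odd. By Step 3 and \eqref{eq:graph}--\eqref{eq:tight}, every neighbourhood in $L_i$ has measure $a_i$ and is independent in $L_{3-i}$.

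Let $I$ be a typical neighbourhood in $L_1$ and let $J=B\setminus I$. Since $I$ is independent in $L_2$ and $\mu(J)=a_2$, the tuples in $I^{h-1}$ have neighbourhood $J$ in $L_2$. So $J$ is independent in $L_1$, and the tuples in $J^{h-1}$ have neighbourhood $I$ in $L_1$. A set meeting both $I$ and $J$ is therefore independent in neither $L_1$ nor $L_2$. It follows that each neighbourhood in $L_1$ or $L_2$ lies in $I$ or in $J$.

The type $IJ^{h-1}$ is full in $L_1$, so the $L_1$-neighbourhood of a tuple in $I\times J^{h-2}$ contains $J$, and hence equals $J$. Consequently $a_1=a_2=1/2$, the set $J$ is independent in $L_2$, and every neighbourhood in $L_2$ is exactly $I$ or exactly $J$.

Now consider the $L_2$-neighbourhoods of the tuples in $I^{h-1-t}\times J^t$. If the type $I^{h-t}J^t$ is empty, they equal $J$, and $I^{h-t-1}J^{t+1}$ is full. If it is full, they equal $I$, and $I^{h-t-1}J^{t+1}$ is empty. Since $I^h$ is empty and $h$ is odd, $J^h$ is full. This contradicts the independence of $J$ in $L_2$.

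Thus $A^3B^{q-2}$ is empty, and $A^2B^{q-1}$ is full by \eqref{eq:deg}.

\smallskip
\noindent\emph{Step 5: the other side.}
For $X=x_1\cdots x_{q-1}\in A^{q-1}$, let $X_{-i}$ be $X$ with $x_i$ deleted. We claim that the following configuration, with $y,y',u_i\in B$, does not occur:
\begin{equation}\label{eq:triangle}
yy'u_iX_{-i}\in E\qquad(1\le i\le q-1).
\end{equation}
Suppose it does. Take a triangle $PQQ'$ in $\PG_2(q)$, and let $\ell_1,\dots,\ell_{q-1}$ be the lines through $P$ other than its sides. Send $P,Q,Q'$ to $A$, and the other points of $PQ$ and $PQ'$ to clones of $y$ and $y'$, respectively. Send $\ell_i\cap QQ'$ to $u_i$, and the remaining points of $\ell_i$ to clones of $x_i$. The sides of the triangle have the full type $A^2B^{q-1}$. The other lines through its vertices have type $A^qB$. Every remaining line is a copy of an edge in \eqref{eq:triangle}. This embeds $\PG_2(q)$ and proves the claim.

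So for typical $(y,y',X)$ there is an $i$ for which $N_B(yy'X_{-i})$ is null. Then $N_A(yy'X_{-i})=A$, and $yy'X\in E$. Hence $A^{q-1}B^2$ is full. If $A^{q-2}B^3$ were not empty, configuration (a) would now occur for the extremal pair $(B,A)$.
\end{proof}

\begin{lem}\label{square}
If $q$ is a power of $4$, then there is no extremal pair.
\end{lem}
\begin{proof}
Suppose that $(A,B)$ is one, and write $q=s^2$. Let $D$ be the measurable $(s+1)$-graph of those $X\in A^{s+1}$ such that $XY\in E$ for a set of $Y\in B^{q-s}$ of positive measure.

First, $D$ is $\PG_2(s)$-free. Otherwise, embed a Baer subplane in $D$. By Lemma \ref{baer}, its lines partition the points outside it, so they can be completed to edges in $B$ independently of each other. All other lines have type $AB^q$, and we obtain $\PG_2(q)$.

Let $b=s^2+s+1$. In a typical tuple of elements of $A$, no $b$ entries span a clique in $D$. By Ramsey's theorem, a sufficiently long typical tuple therefore has $b$ entries spanning no edge of $D$. Hence the set $\mathcal K$ of $b$-tuples spanning no edge of $D$ has positive measure.

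If $X\in A^{s+1}\setminus D$ and $Y\in B^{q-s-1}$, then $N_B(XY)$ is null. By \eqref{eq:deg},
\begin{equation}\label{eq:baer}
XxY\in E\qquad\text{for }X\in A^{s+1}\setminus D,\ x\in A,\ Y\in B^{q-s-1}.
\end{equation}
Take the partition in Lemma \ref{baer}. A line has $(s^2-s+1)+s$ points, so it meets exactly one of the subplanes in $s+1$ points. Send each of two subplanes to a tuple in $\mathcal K$, and all other points to $B$. Every line either has the form \eqref{eq:baer} or has type $A^2B^{q-1}$. This type is full by Lemma \ref{three} and \eqref{eq:deg}. Thus $E$ contains $\PG_2(q)$, a contradiction.
\end{proof}

The last lemma uses a $3$-colouring of $\PG_3(q)$. For $q=2$ it is a partition into three $5$-sets containing no line, as in the construction of Greenwood and Gleason \cite{GG}.

\begin{lem}\label{four}
If $q$ is even, then every dense measurable $k$-graph on a set $V$ with $\mu(V)=4$ contains $\PG_4(q)$.
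\end{lem}
\begin{proof}
Suppose that $E$ is a counterexample, and take $V_1,\dots,V_4$ from Lemma \ref{structure}. Any two parts form an extremal pair. By Lemma \ref{three}, the tuples in $V_j^{q-2}\times V_i^2$ have neighbourhood $V\setminus V_i$ when $i\ne j$. So for distinct $i,j,l$, the types
\begin{equation}\label{eq:full}
V_j^qV_i,\qquad V_j^{q-1}V_i^2,\qquad V_j^{q-2}V_i^2V_l
\end{equation}
are full.

Define $\sigma$ on $V_i\times V^2$ to be a diagonal density of $E\cap(V_i^{q-1}\times V^2)$, for each $i$. Then $\sigma(x,y,z)$ is symmetric in $y$ and $z$, and Lemma \ref{tools}(iv) gives
\begin{equation}\label{eq:sigma}
\mu\{z\in V:\sigma(x,y,z)=0\}\le1\qquad\text{for }x,y\in V.
\end{equation}
For $\{i,j,j',l\}=\{1,2,3,4\}$, let $T_{il}$ be the set of $x\in V_i$ such that $\sigma(x,\cdot,\cdot)$ vanishes on $V_j\times V_{j'}$. If $x\in T_{13}\cap T_{14}$, then $\sigma(x,\cdot,\cdot)$ vanishes on $V_2\times(V_3\cup V_4)$, contrary to \eqref{eq:sigma}. By symmetry the twelve sets $T_{il}$ are disjoint, so
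\begin{equation}\label{eq:atmost}
\sum_{i\ne l}\mu(T_{il})\le4.
\end{equation}

We claim that the type $(V_1\setminus T_{14})^{q-1}V_2(V_3\setminus T_{34})$ is empty. Otherwise the configuration
\begin{equation}\label{eq:seed}
x_1\cdots x_{q-1}yz\in E,\qquad \sigma(x_1,r,u)>0,\qquad \sigma(z,p,o)>0
\end{equation}
occurs with $x_i,p\in V_1$, with $y,r,o\in V_2$, and with $z,u\in V_3$. We use it to embed $\PG_3(q)$ in $V_1\cup V_2\cup V_3$, which contradicts Lemma \ref{structure}.

Fix a line $M$ of $\PG_3(q)$, and let $\Pi,\Pi',\Pi_1,\dots,\Pi_{q-1}$ be the planes through it. Choose distinct points $O,O'\in M$, and points $P\in\Pi\setminus M$ and $P'\in\Pi'\setminus M$. The lines $L=OP$ and $L'=O'P'$ are skew. Let $R$ be a third point of $PP'$, say $R\in\Pi_1$. Then $PP'$ is the only line through $R$ that meets both $L$ and $L'$.

Give colour $2$ to $R$ and to $(L\cup L')\setminus\{P,P'\}$. Give colour $3$ to $(\Pi\cup\Pi')\setminus(L\cup L')$, and colour $1$ to all other points. The lines have the following colour patterns.
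\begin{itemize}
\item In $\Pi$, the line $L$ has pattern $2^q1$, and the line $O'P$ has pattern $3^{q-1}12$. The other lines through $O'$ have pattern $3^{q-1}2^2$, and the rest have pattern $3^q1$ or $3^q2$. The plane $\Pi'$ is symmetric.
\item A line that meets $M$ but lies in neither $\Pi$ nor $\Pi'$ has pattern $1^q2$ or $1^q3$ if it avoids $R$. The lines $RO$ and $RO'$ have pattern $1^{q-1}2^2$. The lines $RU$ with $U\in M\setminus\{O,O'\}$ have pattern $1^{q-1}23$.
\item A line that is disjoint from $M$ and contains $R$ is either $PP'$, with pattern $1^q2$, or has pattern $1^{q-2}2^23$ or $1^{q-2}3^22$.
\item A line that is disjoint from $M$ and avoids $R$ has one point of colour $1$ in each $\Pi_i$. It does not contain both $P$ and $P'$, so its pattern is $1^q2$, $1^q3$, $1^{q-1}2^2$, $1^{q-1}3^2$ or $1^{q-1}23$.
\end{itemize}
We send colour $i$ to $V_i$. By \eqref{eq:full}, only three kinds of lines need attention: the lines $O'P$ and $OP'$, the lines $RU$, and the lines of pattern $1^{q-1}23$ in the last item.

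Clone the variables of \eqref{eq:seed}. Send $R$ to $r$, send $P,P'$ to clones of $p$, send $O,O'$ to clones of $o$, and send the other points of $M$ to clones of $u$. Send the points of colour $1$ in $\Pi_i$ to clones of $x_i$, the remaining points of colour $2$ to clones of $y$, and the remaining points of colour $3$ to clones of $z$. Every line of the third kind is then a copy of the edge in \eqref{eq:seed}.

The points of colour $1$ on the lines $RU$ form disjoint $(q-1)$-sets. We obtain the images of each such set from a single clone of $x_1$ by Lemma \ref{tools}(ii), using $\sigma(x_1,r,u)>0$. This makes $RU$ an edge and preserves all the other conditions. In the same way, we obtain the images of the $q-1$ points of colour $3$ on each of $O'P$ and $OP'$ from a single clone of $z$, using $\sigma(z,p,o)>0$. All lines are now edges, and the claim follows.

By the claim and Lemma \ref{tools}(iii), $\sigma$ vanishes on $(V_1\setminus T_{14})\times V_2\times(V_3\setminus T_{34})$. It vanishes on $T_{14}\times V_2\times V_3$ by definition. Hence it vanishes on $V_1\times V_2\times(V_3\setminus T_{34})$, and symmetrically on $V_1\times V_2\times(V_4\setminus T_{43})$. Now \eqref{eq:sigma} gives
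\[
\mu(T_{34})+\mu(T_{43})\ge1.
\]
The same holds for each of the six pairs of indices. So the sum in \eqref{eq:atmost} is at least $6$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
We begin with the upper bounds. Suppose that $\pi_{\co}(\PG_m(q))\ge1-1/m$, and let $\mu$ be $m$ times Lebesgue measure. Lemma \ref{limit} gives a dense $\PG_m(q)$-free measurable $k$-graph on a set of measure $m$. Take its partition from Lemma \ref{structure}. The first two parts form an extremal pair, so $q$ is not a power of $4$ by Lemma \ref{square}. If $m\ge4$, then the union of the first four parts is $\PG_4(q)$-free, so $q$ is odd by Lemma \ref{four}. This proves (i) and (ii).

It remains to prove the lower bounds in (iii), as the upper bounds are \eqref{eq:KZ}. If $q$ is an odd power of $2$, let $p=3$, $G=\F_3$ and $Q(x)=x^2$. If $q$ is odd, let $p=2$, $G=\F_2^2$ and $Q(x_1,x_2)=x_1^2+x_1x_2+x_2^2$. In both cases $p\mid q+1$, and $Q:G\to\F_p$ is a quadratic form taking the value $1$ at every nonzero element. For a labelling $f$ of the points of a geometry by elements of $G$, write $f(U)=\sum_{x\in U}f(x)$. Call $f$ \emph{good} if $f(L)\ne0$ for every line $L$.

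We show that $\PG_{|G|}(q)$ has no good labelling. Suppose that $f$ is one, and let $U$ be a $3$-dimensional subspace. In $U$, each point lies on $q^2+q+1\equiv1\pmod p$ lines, and each pair of points lies on one line. Expanding the quadratic form therefore gives
\[
Q(f(U))=\sum_{L\subseteq U}Q(f(L))=(q^2+1)(q^2+q+1)=2\qquad\text{in }\F_p .
\]
For $p=3$ this is impossible. For $p=2$ it says that $f(U)=0$ for every such $U$. In $\PG_4(q)$, a line $L$ lies in $q^2+q+1$ of these subspaces, and each point outside $L$ lies in $q+1$ of those containing $L$. Hence $f(L)=\sum_{U\supseteq L}f(U)=0$, again a contradiction.

Now let $m\le|G|$ and choose $C\subseteq G$ with $|C|=m$. A copy of $\PG_m(q)$ in $H_C^{(k)}(n)$ would give a good labelling with values in $C$. If $m<|G|$, apply Lemma \ref{cone}, keeping the label of each class and giving $P$ an unused label $y$. An edge through $P$ has sum $qx+y=y-x\ne0$, where $x$ is the label of its class. So $\PG_{m+1}(q)$ would have a good labelling with at most $m+1$ values. Repeating this step would give a good labelling of $\PG_{|G|}(q)$. Hence $H_C^{(k)}(n)$ is $\PG_m(q)$-free.

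For any $q$ vertices, at most one label completes their sum to zero. Therefore
\[
\pi_{\co}(\PG_m(q))\ge\lim_{n\to\infty}\frac{n-\lceil n/m\rceil-q}{n}=1-\frac1m,
\]
which proves (iii). \hfill$\square$

\end{document}
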